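\documentclass[10pt,reqno]{amsproc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\NR}{N^{(m)}_{\mathbb{R}}}
\newcommand{\tp}{\mathrm{T}}
\DeclareMathOperator{\arctanh}{arctanh}

\title[Real eigenvalues of products of truncated orthogonal matrices]
{A short proof of the asymptotics for the number of real eigenvalues of a
product of truncated orthogonal random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\NR$ count the real eigenvalues of a product of $m$ independent $N\times N$
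corners of Haar distributed orthogonal matrices of size $N+L$. Little, Mezzadri
and Simm proved that, for $m$ fixed and $L$ proportional to $N$,
\[
\E(\NR)=\sqrt{\frac{2mL}{\pi}}\,\arctanh\left(\sqrt{\frac{N}{N+L}}\right)+O(1).
\]
We give a short proof which uses neither Pfaffians nor the saddle point method.
The expectation is written exactly in terms of scalar probabilities, and each of
these is bounded above and below by a monotonicity argument. The outcome is one
explicit inequality, valid for all $N$, $L$ and $m$, which also covers weak
non-orthogonality and products of real Ginibre matrices.
\end{abstract}

\maketitle

\section{Introduction and main results}

In 1994 Edelman, Kostlan and Shub \cite{EKS94} showed that an $N\times N$ matrix
of independent real standard Gaussians, a \emph{real Ginibre matrix}, has on
average $\sqrt{2N/\pi}+O(1)$ real eigenvalues. The corresponding problem for a
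corner of a random orthogonal matrix was solved by Khoruzhenko, Sommers and
\.{Z}yczkowski \cite{KSZ10}. Products became accessible once their eigenvalues
were found to form Pfaffian point processes \cite{IK14,FI16}. Simm \cite{S17}
used this structure to count the real eigenvalues of Ginibre products. For
products of truncated orthogonal matrices, Forrester, Ipsen and Kumar
\cite{FIK20} computed the correlation kernel and conjectured the asymptotics of
the count. Their conjecture was proved, with a bounded remainder, by Little,
Mezzadri and Simm \cite{LMS22}.

To state that result, let $N,L,m$ be positive integers, let $O$ be Haar
distributed on $\mathrm{O}(N+L)$, and let $\tilde O$ be its upper-left
$N\times N$ block. Multiply $m$ independent copies of $\tilde O$ to obtain
$X^{(m)}=\tilde O_1\cdots\tilde O_m$, and write $\NR$ for the number of real
eigenvalues of $X^{(m)}$. Put
\[
\gamma:=\frac LN,\qquad \alpha:=\frac1{1+\gamma}=\frac{N}{N+L}.
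\]

\begin{theorem}[{Little, Mezzadri and Simm \cite[Theorem 1.1]{LMS22}}]
\label{th:main}
Fix $m$ and suppose that $L=L_N$ satisfies $\gamma\to\tilde\gamma>0$. Then
\begin{equation}
\E(\NR)=\sqrt{\frac{2m\gamma N}{\pi}}\,\arctanh(\sqrt\alpha)+O(1),
\qquad N\to\infty.
\end{equation}
\end{theorem}

The proof in \cite{LMS22}, the only one known to us, starts from a double
integral supplied by the Pfaffian kernel. It needs three uniform saddle point
estimates for multiple integrals, separate bounds on several regions where those
estimates fail, and a final Laplace expansion. Our purpose is to replace all of
this by a short argument. It yields the following inequality, which contains
Theorem \ref{th:main}.

\begin{theorem}
\label{th:uniform}
For all positive integers $N$, $L$ and $m$,
\begin{equation}
\Bigl|\,\E(\NR)-2c_{L,m}\arctanh(\sqrt\alpha)\Bigr|\le 3m,
\qquad
c_{L,m}:=\frac{\Gamma\left(\frac{mL+1}2\right)}
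{\sqrt\pi\,\Gamma\left(\frac{mL}2\right)}.
\label{uniform}
\end{equation}
\end{theorem}

Since $2\arctanh(\sqrt\alpha)=\log(1+N/L)+2\log(1+\sqrt\alpha)$, the
\emph{regime of weak non-orthogonality}, in which $L$ is fixed, needs no further
work.

\begin{corollary}
\label{cor:weak}
For fixed $L$ and $m$ we have $\E(\NR)=c_{L,m}\log N+O(1)$ as $N\to\infty$.
\end{corollary}

The leading term here is \cite[Theorem 1.3]{LMS22}, which was proved there by a
separate method. The limiting density of the real eigenvalues, also found in
\cite{LMS22}, is not treated in this paper.

Several ingredients of our proof come from earlier work. Estimating an exact sum
for $\E(\NR)$ term by term is the approach of \cite{S17}, where it gave a
remainder $O(\log N)$ for Ginibre products, and of \cite[Section 5]{LMS22}.
Akemann and Byun \cite{AB23} analysed the Ginibre summands through their
Mellin--Barnes integrals, and found an error function when $m$ is proportional
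to $N$. We read a product of gamma functions as a Laplace transform, a device
familiar from normal variance-mean mixtures \cite{BKS82}. To derive the exact
sum we count non-real eigenvalues by splitting off a $2\times2$ block, following
Edelman \cite{E97}, and we use the Jacobian of Dedieu and Shub \cite{DS03}, whose
real version is in \cite{ACSS}. The step which removes the asymptotic analysis,
and which we have not seen elsewhere, is the two-sided comparison with sums of
chi-squared variables in Lemmas \ref{lem:mellin} and \ref{lem:sandwich}.

Section \ref{sec:strategy} states the exact sum and the bounds on its terms, and
deduces both theorems. The bounds are proved in Section \ref{sec:bounds} and the
exact sum in Section \ref{sec:exact}. Appendix \ref{sec:ginibre} records the
consequence for real Ginibre matrices.

\section{Strategy of the proof}
\label{sec:strategy}

Let $Y_1,Y_2,\ldots$ be independent positive random variables such that $Y_n^2$
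is a product of $m$ independent $\mathrm{Beta}(\frac n2,\frac L2)$ variables. By
the beta integral, for $\mathrm{Re}\,z>-n$,
\begin{equation}
\E(Y_n^z)=\frac{M(n+z)}{M(n)},\qquad
M(z):=\left(\frac{\Gamma(\frac z2)}{\Gamma(\frac{z+L}2)}\right)^m.
\label{moments}
\end{equation}
Define
\[
p_n:=\Prob(Y_n>Y_{n+1}),\qquad \delta_n:=1-2p_n.
\]
These numbers do not depend on $N$, and the matrix problem reduces to them
exactly.

\begin{proposition}
\label{prop:exact}
For all $N$, $L$ and $m$,
\begin{equation}
\E(\NR)=N-2\sum_{n=1}^{N-1}p_n=1+\sum_{n=1}^{N-1}\delta_n.
\label{exact}
\end{equation}
\end{proposition}

\begin{remark}
For even $N$, identity \eqref{exact} is a rewriting of the formula of
\cite{FIK20} on which \cite{LMS22} is based. Indeed, by the duplication formula,
the alternating sum in \cite[(5.1) and Lemma 5.1]{LMS22} equals
$2[(1-p_1)-p_2+(1-p_3)-\cdots]$, with $N-1$ terms. For odd $N$ one must add $1$
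to that sum. Thus the present section and Section \ref{sec:bounds} replace the
analysis in \cite{LMS22}, while Section \ref{sec:exact} replaces the Pfaffian
theory quoted there and handles both parities at once.
\end{remark}

\subsection{Preliminary estimates}
Write $c=c_{L,m}$, and let $\rho$ be the length of a standard Gaussian vector in
dimension $d:=mL$. The moments of the chi distribution are
\begin{equation}
\E(\rho)=\sqrt{2\pi}\,c,\qquad \E(\rho^2)=d,\qquad
\E(\rho^3)=(d+1)\E(\rho),\qquad \E(\rho^4)=d(d+2).
\label{chi}
\end{equation}
In particular $c\le\sqrt{mL/(2\pi)}$. The terms of \eqref{exact} will be
compared with the decreasing function
\begin{equation}
u(x):=\frac{c}{\sqrt{x(x+L)}}\le\sqrt{\frac{m}{2\pi x}},\qquad x>0.
\label{udef}
\end{equation}

\begin{proposition}
\label{prop:bounds}
We have
\[
\delta_n\le u(n-1)\quad(n\ge2),\qquad\qquad
\delta_n\ge u(n)\max\Bigl(0,\,1-\frac{3m}{2n}\Bigr)\quad(n\ge1).
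\]
\end{proposition}

\subsection{Proof of Theorems \ref{th:main} and \ref{th:uniform}}
The substitution $y^2=x/(x+L)$ gives
\[
J:=\int_0^Nu(x)\,dx=2c\int_0^{\sqrt\alpha}\frac{dy}{1-y^2}
=2c\arctanh(\sqrt\alpha).
\]
Since $\delta_1\le1$ and $u$ decreases, the two propositions give
$\E(\NR)\le J+2$. In the other direction, using \eqref{udef},
\begin{align*}
\E(\NR)
&\ge\sum_{n=1}^{N-1}u(n)
-\sum_{n=1}^\infty\sqrt{\frac m{2\pi n}}\,\min\Bigl(1,\frac{3m}{2n}\Bigr)\\
&\ge J-\int_0^1\sqrt{\frac m{2\pi x}}\,dx
-\int_0^\infty\sqrt{\frac m{2\pi x}}\,\min\Bigl(1,\frac{3m}{2x}\Bigr)dx\\
&=J-\sqrt{\frac{2m}\pi}-2m\sqrt{\frac3\pi}\ \ge\ J-3m.
\end{align*}
This proves Theorem \ref{th:uniform}. Stirling's formula gives
$2c=\sqrt{2mL/\pi}+O(L^{-1/2})$, and $\arctanh(\sqrt\alpha)$ stays bounded when
$\gamma\to\tilde\gamma>0$. As $L=\gamma N$, Theorem \ref{th:main} follows. \qed

\section{Proof of Proposition \ref{prop:bounds}}
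\label{sec:bounds}

Let $\xi_1,\xi_2,\ldots$ be independent chi-squared variables with $m$ degrees
of freedom, and set
\[
W_n:=\sum_{j=n}^{n+L-1}\frac{\xi_j}{j(j+1)}.
\]
For $t\in\R$ we use the notation
\[
z:=\tfrac12+it,\qquad s:=z(1-z)=t^2+\tfrac14,\qquad
\Phi_n(t):=\E\bigl((Y_n/Y_{n+1})^{z}\bigr).
\]
Inequalities involving $W_{n-1}$ are asserted for $n\ge2$, and all others for
$n\ge1$.

\begin{lemma}
\label{lem:mellin}
The function $\Phi_n$ is positive, and
$\E(e^{-sW_{n-1}/2})\le\Phi_n(t)\le\E(e^{-sW_n/2})$.
\end{lemma}

\begin{proof}
Put $h(x):=\log\bigl(1+\frac s{x(x+1)}\bigr)$ and $\Delta_j:=h(j)-h(j+L)$. Since
\[
-h'(x)=\Bigl(\frac1x+\frac1{x+1}\Bigr)\frac{s}{x(x+1)+s}
\]
is positive and decreasing for $x>0$, the sequence $\Delta_j$ is positive and
decreasing. Hence
\begin{equation}
\frac12\sum_{j\ge n}\Delta_j\ \le\ \sum_{k\ge0}\Delta_{n+2k}\ \le\
\frac12\sum_{j\ge n-1}\Delta_j.
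\label{interlace}
\end{equation}
It remains to identify the three sums. The outer ones telescope, and
$\E(e^{-a\xi_j/2})=(1+a)^{-m/2}$ for $a\ge0$, so
\begin{equation}
\exp\Bigl(-\frac m2\sum_{j\ge n}\Delta_j\Bigr)
=\exp\Bigl(-\frac m2\sum_{j=n}^{n+L-1}h(j)\Bigr)=\E(e^{-sW_n/2}).
\label{laplace}
\end{equation}
For the middle one, note that $(j+z)(j+1-z)=j(j+1)+s$. Euler's product for the
gamma function then gives
\[
\frac{\Gamma(\frac{n+z}2)\,\Gamma(\frac{n+1-z}2)}
{\Gamma(\frac n2)\,\Gamma(\frac{n+1}2)}
=\prod_{j=n,\,n+2,\,\ldots}\frac{j(j+1)}{(j+z)(j+1-z)}
=\exp\Bigl(-\sum_{k\ge0}h(n+2k)\Bigr).
\]
Divide by the same identity with $n+L$ in place of $n$ and raise to the power
$m$. By \eqref{moments} the result is
$\Phi_n(t)=\exp(-m\sum_{k\ge0}\Delta_{n+2k})$. The lemma now follows from
\eqref{interlace} and \eqref{laplace}.
\end{proof}

To pass from $\Phi_n$ to $\delta_n$ we introduce, for $w\ge0$,
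\begin{equation}
\varphi(w):=\frac1{2\pi}\int_\R\frac{1-e^{-sw/2}}{s}\,dt
=\frac1{4\pi}\int_0^w\!\!\int_\R e^{-sx/2}\,dt\,dx
=\frac1{\sqrt{2\pi}}\int_0^w\frac{e^{-x/8}}{2\sqrt x}\,dx.
\label{phidef}
\end{equation}
This is a classical representation of $\mathrm{erf}(\sqrt{w/8})$. From
$1-x/8\le e^{-x/8}\le1$ we get
\begin{equation}
w^{1/2}-\frac{w^{3/2}}{24}\le\sqrt{2\pi}\,\varphi(w)\le w^{1/2}.
\label{phibounds}
\end{equation}

\begin{lemma}
\label{lem:sandwich}
We have $0\le\E(\varphi(W_n))\le\delta_n\le\E(\varphi(W_{n-1}))$.
\end{lemma}

\begin{proof}
The function $f(x):=e^{x/2}\,\Prob(Y_n/Y_{n+1}>e^x)$ is continuous. By Fubini's
theorem it is integrable and $\int_\R f(x)e^{itx}\,dx=\Phi_n(t)/z$. This
transform is integrable, because Lemma \ref{lem:mellin} and \eqref{laplace} give
$0<\Phi_n(t)\le e^{-h(n)/2}=O(1/|t|)$. Apply Fourier inversion at $x=0$ and take
real parts, using $\mathrm{Re}(1/z)=1/(2s)$:
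\[
p_n=f(0)=\frac1{4\pi}\int_\R\frac{\Phi_n(t)}s\,dt.
\]
As $\int_\R dt/s=2\pi$, this says that
\[
\delta_n=\frac1{2\pi}\int_\R\frac{1-\Phi_n(t)}{s}\,dt.
\]
Now insert the bounds of Lemma \ref{lem:mellin} and compare with \eqref{phidef}.
The integrands are non-negative, so expectation and integral may be exchanged.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bounds}]
The $L$ coefficients $\frac1{j(j+1)}$ in $W_n$ are at most $n^{-2}$, and their
average is $a:=\frac1{n(n+L)}$. We may therefore write
\[
W_n=a\sum_{i=1}^db_ig_i^2,\qquad \sum_{i=1}^db_i=d,\qquad 0<b_i\le1+\frac Ln,
\]
where $g$ is a standard Gaussian vector in dimension $d=mL$. Its length $\rho$
is independent of its direction, so $W_n=a\rho^2v$ with $v>0$ independent of
$\rho$. By \eqref{chi},
\[
\E(v)=1,\qquad
\E(v^2)=\frac{d^2+2\sum_ib_i^2}{d(d+2)}\le1+\frac{2L}{n(d+2)}\le1+\frac2n.
\]
Jensen's inequality gives $\E(v^{1/2})\le1$ and $\E(v^{3/2})\le3$. H\"older's
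inequality $\E(v)^3\le\E(v^{1/2})^2\,\E(v^2)$ gives
$\E(v^{1/2})\ge(1+2/n)^{-1/2}\ge1-1/n$.

Observe that $\sqrt{a/(2\pi)}\,\E(\rho)=u(n)$ and $(d+1)a\le m/n$. Taking
expectations in \eqref{phibounds} and using \eqref{chi} once more, we obtain
\[
u(n)\ \ge\ \E(\varphi(W_n))\ \ge\
u(n)\Bigl(\E(v^{1/2})-\frac{(d+1)a}{24}\,\E(v^{3/2})\Bigr)
\ \ge\ u(n)\Bigl(1-\frac1n-\frac m{8n}\Bigr).
\]
Since $1+m/8\le3m/2$, Lemma \ref{lem:sandwich} completes the proof.
\end{proof}

\section{Proof of Proposition \ref{prop:exact}}
\label{sec:exact}

The case $N=1$ is trivial, so let $N\ge2$. Write $X=X^{(m)}$, and let
$\nu(X)=(N-\NR)/2$ be its number of conjugate pairs of non-real eigenvalues. We
must show that $\E(\nu(X))=p_1+\cdots+p_{N-1}$. By invariance of Haar measure,
$\tilde O$ and $X$ are \emph{isotropic}: their laws are unchanged by left or
right multiplication by a fixed orthogonal matrix.

A real matrix $A$ with linearly independent columns factorises uniquely as
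$A=QR$, where $Q$ has orthonormal columns and $R$ is upper triangular with
positive diagonal. We write $r_i(A):=R_{ii}$. The variables $Y_n$ enter through
the following known fact (compare \cite{FZ}), whose proof we include.

\begin{lemma}
\label{lem:qr}
The matrix $X$ is almost surely invertible, and $(r_1(X),\ldots,r_N(X))$ has the
law of $(Y_N,\ldots,Y_1)$.
\end{lemma}

\begin{proof}
Recall Bartlett's decomposition \cite[Chapters 2 and 3]{M82}: if $G=QR$ is a
$p\times N$ matrix of independent standard Gaussians with $p\ge N$, then $Q$ and
$R$ are independent, $Q$ has the law of the first $N$ columns of a Haar matrix
in $\mathrm O(p)$, and the $r_i(G)^2$ are independent $\chi^2_{p+1-i}$
variables.

Take $p=N+L$. The top $N$ rows of $G$ form a square Gaussian matrix
$G'=\tilde OR$, with $\tilde O$ independent of $R$. So $\tilde O$ is invertible
and $r_i(G')=r_i(\tilde O)\,r_i(G)$. Dividing joint moments gives, for integers
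$k_i\ge0$ and with $(x)_k$ the rising factorial,
\[
\E\prod_{i=1}^Nr_i(\tilde O)^{2k_i}
=\prod_{i=1}^N\frac{(\frac{N+1-i}2)_{k_i}}{(\frac{N+L+1-i}2)_{k_i}}.
\]
These are the moments of independent $\mathrm{Beta}(\frac{N+1-i}2,\frac L2)$
variables, and they determine the law. This proves the case $m=1$. If $X'=Q'R'$
is invertible and independent of $\tilde O$, then $\tilde OQ'$ is a copy of
$\tilde O$ independent of $X'$, and $r_i(\tilde OX')=r_i(\tilde OQ')\,r_i(X')$.
The general case follows by induction.
\end{proof}

Next we count conjugate pairs by counting invariant planes. Let
$K=\mathrm O(2)\times\mathrm O(N-2)$ be the block diagonal subgroup of
$\mathrm O(N)$. Call a real $2\times2$ matrix \emph{elliptic} if its eigenvalues
are not real.

\begin{lemma}
\label{lem:planes}
There is a random $N\times N$ matrix
$T=\left(\begin{smallmatrix}B&*\\0&C\end{smallmatrix}\right)$, with $B$ of size
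$2\times2$, such that the law of $T$ is invariant under left and right
multiplication by $K$, the vector $(r_i(T))_i$ has the law of $(r_i(X))_i$, and
\begin{equation}
\E(\nu(X))=\E\Bigl(\mathbf 1_{\{B\text{ elliptic}\}}\,
\bigl|\det(I-C/\lambda)\bigr|^2\Bigr),
\label{kacrice}
\end{equation}
where $\lambda$ is either eigenvalue of $B$.
\end{lemma}

\begin{proof}
Let $\mathcal G=\mathrm O(N)/K$ be the Grassmannian of planes in $\R^N$, and let
$P_0=\mathrm{span}(e_1,e_2)$. For $P\in\mathcal G$ choose $Q_P\in\mathrm O(N)$
with $Q_PP_0=P$, using a smooth local section on each piece of a finite Borel
partition of $\mathcal G$. Derivatives below are taken piece by piece. Fix an
invertible matrix $A$ and define
\[
\Psi:\mathcal G\times K\to\mathrm O(N),\qquad \Psi(P,H)=Q_PHQ_{AP}^{\tp}.
\]
For $U\in\mathrm O(N)$, we have $UAP=P$ if and only if $U=\Psi(P,H)$ for some
$H\in K$, which is then unique. In this case
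\begin{equation}
UA=Q_PTQ_P^{\tp},\qquad
T:=HQ_{AP}^{\tp}AQ_P=\begin{pmatrix}B&*\\0&C\end{pmatrix}.
\label{schur}
\end{equation}

To find the Jacobian of $\Psi$, give $\mathrm O(N)$ the invariant metric
$|S|^2=\frac12\mathrm{tr}(S^{\tp}S)$, and give $K$ and $\mathcal G$ the induced
metrics. Then
$\mathrm{vol}\,\mathrm O(N)=\mathrm{vol}\,\mathcal G\cdot\mathrm{vol}\,K$, so
normalising all three measures to have mass one does not change the Jacobian. Put
$\Omega=Q_P^{\tp}\,dQ_P$ and $S=Q_P^{\tp}(dU\,U^{\tp})Q_P$. The tangent vectors
$dP$, $dH$ and $dU$ are represented isometrically by the lower-left block
$\Omega_{21}$, by $dH\,H^{\tp}$ and by $S$, respectively. If $dP=0$, then
$S=dH\,H^{\tp}$. In general, differentiating \eqref{schur} gives
$ST=\Omega T-T\Omega+dT$, and the lower-left block of this identity yields
\[
S_{21}=\Omega_{21}-C\,\Omega_{21}B^{-1}.
\]
Thus $d\Psi$ is block triangular, and its Jacobian is that of the linear map
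$Z\mapsto Z-CZB^{-1}$. If $B$ is elliptic, diagonalising it over $\mathbb C$
shows that this Jacobian is $|\det(I-C/\lambda)|^2$.

Each non-real eigenvalue $\lambda$ of $UA$ gives an invariant plane, spanned by
the real and imaginary parts of an eigenvector, for which $B$ has eigenvalues
$\lambda,\bar\lambda$. If $\lambda$ is simple, there is only one such plane. If
$\lambda$ is multiple, it is also an eigenvalue of $C$, so $U$ lies in the null
set of critical values of $\Psi$. Hence, for almost every $U$, there are exactly
$\nu(UA)$ points of $\Psi^{-1}(U)$ at which $B$ is elliptic. The area formula
(change of variables, counting preimages) now gives
\[
\int_{\mathrm O(N)}\nu(UA)\,dU=\int_{\mathcal G}\int_K
\mathbf 1_{\{B\text{ elliptic}\}}\,|\det(I-C/\lambda)|^2\,dH\,dP.
\]

Take $A=X$, with $P$ and $H$ uniform and $X,P,H$ independent. Since $UX$ has the
law of $X$, we obtain \eqref{kacrice}. Finally, $X':=XQ_P$ is a copy of $X$
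independent of $H$, and $T=HQ_{X'P_0}^{\tp}X'$. So $r_i(T)=r_i(X')$. For
$V\in K$, replacing $H$ by $VH$ turns $T$ into $VT$, and replacing $X'$ by $X'V$
turns $T$ into $TV$. Neither replacement changes the law.
\end{proof}

Both factors in \eqref{kacrice} have averages that can be expressed through the
$r_i$.

\begin{lemma}
\label{lem:averages}
Let $\hat A=UAV$, where $A$ is a fixed invertible $\ell\times\ell$ matrix and
$U,V$ are independent Haar matrices in $\mathrm O(\ell)$.
\begin{enumerate}
\item[(i)] For $\lambda\in\mathbb C\setminus\{0\}$,
\[
\E\,|\det(I-\hat A/\lambda)|^2
=\sum_{k=0}^{\ell}|\lambda|^{-2k}\,\E\bigl(r_1(\hat A)^2\cdots r_k(\hat A)^2\bigr).
\]
\item[(ii)] If $\ell=2$ and $A$ has singular values $\sigma_1>\sigma_2$, then
$\Prob(\hat A\text{ is elliptic})=\Prob(r_1(\hat A)<r_2(\hat A))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The coefficient of $(-\lambda)^{-k}$ in the determinant is the sum of the
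$\binom\ell k$ principal minors of $\hat A$ of order $k$. The product of two
different principal minors has mean zero, as we see by changing the sign of a
row that belongs to only one of them. Permuting rows and columns shows that all
minors of order $k$ have the same second moment. By the Cauchy--Binet formula,
$r_1^2\cdots r_k^2$ is the sum of the squares of the $\binom\ell k$ such minors
in the first $k$ columns. The identity follows.

(ii) We may take $A=\mathrm{diag}(\sigma_1,\sigma_2)$. Put
$\kappa=\frac{\sigma_1-\sigma_2}{\sigma_1+\sigma_2}$. The matrix $\hat A$ is
similar to $VUA$. With probability $\frac12$ its determinant is negative and it
is not elliptic. Otherwise $VU$ is a rotation by a uniform angle $\theta$, and
$\hat A$ is elliptic exactly when
$(\sigma_1+\sigma_2)^2\cos^2\theta<4\sigma_1\sigma_2$, that is, when
$|\sin\theta|>\kappa$. So the first probability is $\frac1\pi\arccos\kappa$.

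On the other hand, $r_1r_2=\sigma_1\sigma_2$ and
$r_1^2=\sigma_1^2\cos^2\psi+\sigma_2^2\sin^2\psi$ with $\psi$ uniform. Thus
$r_1<r_2$ is equivalent to $r_1^2<\sigma_1\sigma_2$, that is, to
$\cos2\psi<-\kappa$. This also has probability $\frac1\pi\arccos\kappa$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:exact}]
Write $r_i=r_i(T)$. Then $r_i(B)=r_i$ and $r_i(C)=r_{i+2}$. By Lemma
\ref{lem:qr}, $r_1\ne r_2$ almost surely, so $B$ has distinct singular values.
By the invariance of $T$, the pair $(B,C)$ has the same law as
$(\hat B,\hat C)$, formed with four independent Haar matrices. We make this
replacement in \eqref{kacrice} and condition on $(B,C)$. When $\hat B$ is
elliptic, $|\lambda|^2=|\det B|=r_1(\hat B)\,r_2(\hat B)$, and this number does
not depend on the Haar matrices. Applying Lemma \ref{lem:averages}(i) to
$\hat C$ and then Lemma \ref{lem:averages}(ii) to $\hat B$, and removing the
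conditioning, we find
\[
\E(\nu(X))=\sum_{k=0}^{N-2}\E\Bigl(\mathbf 1_{\{r_1<r_2\}}\,
(r_1r_2)^{-k}\,r_3^2\cdots r_{k+2}^2\Bigr).
\]
By Lemma \ref{lem:qr} we may put $r_i=Y_{N+1-i}$. For $k<n$, formula
\eqref{moments} shows that the law of $Y_n$ weighted by $Y_n^{-k}$ is
$M(n-k)/M(n)$ times the law of $Y_{n-k}$. By independence, the $k$th term is
therefore
\[
\Prob(Y_{N-k}<Y_{N-k-1})\,\frac{M(N-k)\,M(N-k-1)}{M(N)\,M(N-1)}
\prod_{n=N-k-1}^{N-2}\frac{M(n+2)}{M(n)}=p_{N-k-1},
\]
since the product telescopes. Summing over $k$ gives
$\E(\nu(X))=p_1+\cdots+p_{N-1}$.
\end{proof}

\begin{remark}
For $m=1$ and $L=4$, direct integration gives $p_1=\frac{11}{35}$ and
$p_1+p_2=\frac{73}{105}$. These agree with the probabilities of a non-real pair
for $N=2$ and $N=3$ in \cite[Table 1]{FIK20}.
\end{remark}

\appendix

\section{Products of real Ginibre matrices}
\label{sec:ginibre}

Because \eqref{uniform} is uniform in $L$, it also gives an explicit form of
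\cite[Theorem A.1]{LMS22}.

\begin{corollary}
For all $N$ and $m$, the expected number of real eigenvalues of a product
$G_1\cdots G_m$ of independent $N\times N$ real Ginibre matrices differs from
$\sqrt{2mN/\pi}$ by at most $3m$.
\end{corollary}

\begin{proof}
Fix $N$ and $m$, and let $L\to\infty$. In the proof of Lemma \ref{lem:qr} we
have $R^{\tp}R/L=G^{\tp}G/L\to I$ in probability, and hence $R/\sqrt L\to I$.
Since $G'=\tilde OR$, it follows that $L^{m/2}X^{(m)}$ converges in law to
$G_1\cdots G_m$. The limit has simple spectrum almost surely, because its
discriminant is a non-zero polynomial in the Gaussian entries. The number of
real eigenvalues is bounded, and it is locally constant near any matrix with
simple spectrum, so the expectations converge. Finally,
$2c_{L,m}\arctanh(\sqrt\alpha)\to\sqrt{2mN/\pi}$.
\end{proof}

\end{document}
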